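\documentclass{iopart}
\usepackage{iopams}

\newcommand{\eqn}[1]{(\ref{eqn:#1})}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Geodesic Deviation in Regge Calculus below the Lattice Spacing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far apart two free particles on a Regge lattice must be
for their relative motion to obey the continuum equation of geodesic
deviation. For lattice spacing $h$ the critical separation is of order
$h^2$, far smaller than a single cell. We prove that at small separations
$\delta\gg h^2$ the continuum equation holds for all but a vanishing
fraction of geodesics, with an explicit error bound, and that in the
presence of tidal forces it fails when $\delta=O(h^2)$. If no exceptional
geodesics are allowed, the critical separation is $h$. The results hold in
every dimension and signature, for all uniformly non-degenerate lattices
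with second order accurate edge lengths. No symmetry or randomness of the
lattice is assumed.
\end{abstract}

\section{Introduction}
\label{sec:I}

Regge calculus \cite{regge61} concentrates the curvature of spacetime on
the hinges of a simplicial lattice. A free particle moves on a straight
line \cite{williams81}, and two particles feel a tidal force only when a
hinge passes between them. One may therefore ask on what scales the smooth
tidal forces of general relativity are present on the lattice.

Chakrabarti, Gentle, Kheyfets and Miller \cite{cgkm} argued that the
continuum equation of geodesic deviation is recovered when two geodesics
enclose many hinges, and they identified the curvature with the deficit
angle per unit area. Their calculation is two-dimensional, with a sketch
for four dimensions. It assumes that the region between the geodesics
receives its proper share of deficit angle, and it gives no error estimate.

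Several rigorous results bear on the question. Cheeger, M\"uller and
Schrader \cite{cms} proved that the scalar curvature of the lattice
converges as a measure. Gopalakrishnan \etal\ \cite{gnsw} proved
convergence of the full Riemann tensor in the norm $H^{-2}$, although above
two dimensions they require piecewise polynomial metrics of degree at least
one. Closest to our problem is the work of Meyer and Toubiana \cite{meyer}.
They construct polyhedral approximations of a Riemannian manifold for which
parallel transport along a fixed generic curve converges at first order,
and for which the curvature through a fixed generic surface converges.
Brewin \cite{brewin} found numerically that individual Regge geodesics in
Schwarzschild spacetime converge at first order, and Li \cite{li} analysed
the geodesics of piecewise polynomial Regge metrics. An error of order $h$
in each trajectory, however, says nothing about two particles whose
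separation $\delta$ is below the lattice spacing $h$. We know of no earlier
convergence result in that range.

In this paper we show that the continuum equation survives down to
$\delta\sim h^2$, and no further. (Lengths are measured in units of the
scale on which the metric varies.) The exponent is easy to guess, since a
strip of width $\delta$ and unit length meets about $\delta/h^2$ hinges on
average. A similar count underlies the problem of narrow light beams in a
clumpy universe \cite{zeldovich,fleury}. The difficulty is that the average
need not be typical. The hinges of a given lattice may be aligned, and they
deflect the very geodesics that sample them.

Section \ref{sec:II} fixes the notation for the continuum, and Section
\ref{sec:III} describes the lattice and its geodesics. Section \ref{sec:IV}
derives an estimate, \eqn{uniform}, which holds for all geodesics and is
effective when $\delta\gg h$. Section \ref{sec:V} shows that typical
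geodesics sample the hinges evenly. In Section \ref{sec:VI} we obtain the
main estimate, \eqn{main}, and prove that both thresholds are sharp.

\section{Geodesic Deviation in the Continuum}
\label{sec:II}

We work in one coordinate patch, which we take to be $\Rn$ with $n\ge2$.
The metric $g$ is smooth and of arbitrary signature, and $g$, $g^{-1}$ and
the derivatives of $g$ are bounded. Norms $|\cdot|$, balls $B(y,r)$,
distances and volumes always refer to the Euclidean structure of the
coordinates.

A state $z=(q,u)$ consists of a position and a velocity. The geodesic
equation
\begin{equation}
\dot q=u,\qquad \dot u=-\Gamma_q(u,u)
\end{equation}
defines a flow $\varphi_t$ on states. For any initial displacement $\zeta$
we have $D\varphi_t(z)\zeta=(V(t),\dot V(t))$, where $V$ solves the equation
of geodesic deviation
\begin{equation}
\label{eqn:GD}
\frac{D^2V}{dt^2}+R(u,V,u)=0,\qquad
R(u,V,u)^\mu={R^\mu}_{\lambda\nu\kappa}u^\lambda V^\nu u^\kappa .
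\end{equation}
We call $R_z=R(u,\cdot\,,u)$ the tidal operator at $z$. If $P_t$ denotes
parallel transport along the geodesic, the solution with $V(0)=0$ and
$\dot V(0)=w$ is
\begin{equation}
\label{eqn:taylor}
V(t)=P_t\left(tw-\frac{t^3}{6}R_zw+O(t^4|w|)\right).
\end{equation}

Fix $T>0$ and a compact set $K$ of states whose geodesics exist for
$0\le t\le T$. Conjugate points are allowed. Choose $\delta_0>0$ so that
the geodesics starting within $2\delta_0$ of $K$ exist slightly beyond time
$T$.

\section{Geodesic Deviation in Regge Calculus}
\label{sec:III}

A lattice of spacing $h$ is a triangulation of $\Rn$ by straight simplices,
together with a signed squared length $\ell_e^2$ for each edge $e$. We make
two assumptions, with fixed constants $c_0$ and $C_0$.
\begin{itemize}
\item[(L1)] Every $n$-simplex has diameter at most $h$ and contains a ball
of radius $c_0h$.
\item[(L2)] $|\ell_e^2-g(e,e)|\le C_0h^4$, where $g$ is evaluated at the
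midpoint of $e$.
\end{itemize}
The squared geodesic intervals between the vertices satisfy (L2), and they
still do after arbitrary relative changes of order $h^2$.

Throughout, $h$ is sufficiently small. The constants in $O(\cdot)$, in
$\lesssim$, and those denoted by $C$ may depend on $n$, $g$, $c_0$, $C_0$,
$T$ and the bounded set of states under consideration. They do not
otherwise depend on the lattice.

Facets are the simplices of dimension $n-1$, and hinges are those of
dimension $n-2$. Let $\Sigma$ be the union of the hinges, and let
$m_\Sigma$ be $h^2$ times the $(n-2)$-dimensional area on $\Sigma$. Every
point is within $h$ of $\Sigma$. By (L1), a ball of radius $r\ge h$ meets
$O(r^n/h^n)$ simplices, and the piecewise linear barycentric coordinate
$\lambda_i$ of a vertex $x_i$ has gradient $O(1/h)$. Also by (L1),
\begin{eqnarray}
m_\Sigma(B(y,r))\lesssim r^n+h^2r^{n-2}
&\qquad\mbox{for all $y$ and $r$},\label{eqn:upper}\\
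m_\Sigma(B(y,r))\gtrsim h^2r^{n-2}
&\qquad\mbox{for $y\in\Sigma$ and $r\le h$}.\label{eqn:lower}
\end{eqnarray}

The edge lengths determine a constant metric $g_S=g+O(h)$ on each
$n$-simplex $S$, and the metrics of adjacent simplices agree on their
common facet. To continue a vector across a facet, consider two nearby
non-degenerate forms $g_1,g_2$ that agree on the kernel of a unit covector
$\nu$. Then $g_1-g_2=\nu\otimes\beta+\beta\otimes\nu$ with
$|\beta|\lesssim|g_1-g_2|$. A linear map fixing that kernel has the form
$Lv=v+\nu(v)f$, and it is an isometry from $g_1$ to $g_2$ exactly when
\[
g_2(f,\cdot)+\frac12\,g_2(f,f)\,\nu=\beta .
\]
By the inverse function theorem there is a unique small solution $f$, and
\begin{equation}
\label{eqn:unfold}
|Lv-v|\lesssim|g_1-g_2|\,|\nu(v)| .
\end{equation}
For adjacent simplices, $L=I+O(h)$ is the usual unfolding of the pair into
flat space. The construction includes null facets. These maps make
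$\Rn\setminus\Sigma$ a flat manifold.

A lattice state is a pair $p=(x,v)$. Its geodesic $\gamma_p(t)$ has
constant velocity in each simplex, and the velocity changes by $L$ at each
facet. We write $\Phi_t$ for the resulting flow. A state is
\emph{regular} if $x$ is interior to a simplex and the geodesic avoids
$\Sigma$ during the time considered. A regular geodesic crosses facets
transversally. The time intervals $[kh,(k+1)h]$ will be called
\emph{steps}.

We first show that a geodesic of bounded speed crosses $O(1)$ facets in
each step. Let $j_0$ bound the number of simplices that can be reached in
time $h$ at twice the initial speed. For small $h$ the speed cannot double
in $j_0$ crossings. If that many crossings occur in one step, some simplex
$S$ is therefore left at a time $t_0$ and re-entered at a time $t_1$, with
fewer than $j_0$ crossings in between. Let $c(t)\in S$ be the uniformly
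parametrized chord from $\gamma(t_0)$ to $\gamma(t_1)$, and put
$\Omega=\sup|\dot\gamma-\dot c|$ on $(t_0,t_1)$.

Suppose that a facet $F$ is crossed at an intermediate time $t$, and let
$s=\min(t-t_0,t_1-t)$. Then $|\gamma(t)-c(t)|\le\Omega s$. If $x_i$ is a
vertex of $S$ that is not in $F$, then $\lambda_i(\gamma(t))=0$, so
$\lambda_i(c(t))\lesssim\Omega s/h$. Since $\lambda_i\circ c$ is affine and
non-negative on $[t-s,t+s]$, its slope is $O(\Omega/h)$. On $S$, the signed
distance to the plane of $F$ is a combination of these $\lambda_i$ with
coefficients $O(h)$. Hence $|\nu(\dot c)|\lesssim\Omega$, so that
$|\nu(\dot\gamma)|\lesssim\Omega$, and by \eqn{unfold} the velocity jumps
by $O(h\Omega)$. As $\dot\gamma-\dot c$ has mean zero, it follows that
$\Omega\lesssim j_0h\Omega$. Thus $\Omega=0$ and the geodesic never left
$S$, a contradiction. This proves the bound on crossings, and for small
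$|t|$ it gives
\begin{equation}
\label{eqn:short}
|\Phi_tp-p|\lesssim|t|+h .
\end{equation}

Along a fixed sequence of simplices a geodesic unfolds to a straight line,
and the velocities at $x$ that aim at a given unfolded hinge form a null
set. So for every interior point $x$, almost every $v$ is regular. Along a
fixed sequence, $\Phi_t$ is the shear $(x,v)\mapsto(x+tv,v)$ followed by an
affine isometry. Since $\Phi_t$ is also invertible, it preserves the
Liouville measure
\begin{equation}
d\mu=|\det g_S|\,dx\,dv .
\end{equation}
(For this property on more general singular spaces, see \cite{klp}.)

Now let $\gamma$ and $\gamma'$ be regular geodesics that start in the same
simplex. Suppose that, up to time $t$, the segments joining them have
length at most $h$ and avoid $\Sigma$. The ribbon swept out by these
segments can be unfolded into flat space, where both geodesics are
straight. Each segment passes through $O(1)$ simplices. Therefore
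\begin{equation}
\label{eqn:flat}
\gamma'(t)-\gamma(t)=(I+O(h))\,P^h_t\,[\,x'-x+t(v'-v)\,],
\end{equation}
where $P^h_t$ is the product of the maps $L$ along $\gamma$. There is no
tidal term in \eqn{flat}.

Close encounters with hinges are rare. A geodesic that comes within
$r\le h$ of $\Sigma$ during $[0,\tau]$, where $\tau\ge h$, spends a time at
least $r$ within $Cr$ of $\Sigma$. In a bounded region that neighbourhood
has volume $O(r^2/h^2)$. By the invariance of $\mu$, among the states under
consideration,
\begin{equation}
\label{eqn:rare}
\mu\{p:\ \gamma_p\mbox{ comes within $r$ of $\Sigma$ during }[0,\tau]\}
\lesssim \tau r/h^2 .
\end{equation}

\section{Comparison with the Continuum: Arbitrary Geodesics}
\label{sec:IV}

We identify the lattice with the continuum by the map
\begin{equation}
X(x)=x+\frac12\sum_i\lambda_i(x)\,\Gamma_x(x_i-x,\,x_i-x).
\end{equation}
This is the second order expansion of the Riemannian centre of mass
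\cite{karcher}. For the exact centre of mass in positive signature, the
estimates \eqn{a} and \eqn{metric} below are known \cite{dgw,meyer}. The
explicit form of $X$ lets us check them in any signature.

On a simplex $S$, the tensor $\sum\lambda_i(x_i-x)\otimes(x_i-x)$ equals
$\sum\lambda_i\,x_i\otimes x_i-x\otimes x$. It is a quadratic polynomial of
size $O(h^2)$ with gradient $O(h)$. Hence the derivatives of $X$ on $S$ are
bounded, and
\begin{equation}
X=x+O(h^2),\qquad DX=I+O(h),\qquad D^2X=-\Gamma+O(h).
\end{equation}
As $X$ is continuous across facets, it is a homeomorphism of $\Rn$, and
\begin{equation}
\label{eqn:sep}
X(x')-X(x)=x'-x+O(h|x'-x|).
\end{equation}
To a lattice state $(x,v)$ we assign $z=(q,u)=(X(x),DX\,v)$. The measures
$dz$ and $d\mu$ are comparable.

Define a matrix valued one-form $a_S$ on $S$ by
\begin{equation}
\label{eqn:a}
a_S(v)=\left[D^2X(v,\cdot)+\Gamma_X(DX\,v,DX\,\cdot)\right]DX^{-1}=O(h|v|).
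\end{equation}
Its derivatives are $O(1)$. The connection form of $X^*g$ is
$DX^{-1}a_S\,DX$, so $X^*g$ varies by $O(h^2)$ over $S$. At the midpoint of
an edge $e$ we have $DX\,e=e+O(h^3)$, and so
$X^*g(e,e)=\ell_e^2+O(h^4)$ by (L2). By (L1) the values on the edges
control the whole form, whence
\begin{equation}
\label{eqn:metric}
X^*g=g_S+O(h^2)\qquad\mbox{on }S.
\end{equation}

Let a vector $w$ be parallel transported on the lattice, and put
$U=DX\,w$. Inside $S$,
\begin{equation}
\label{eqn:transport}
dU=\omega_SU,\qquad
\omega_S=d(DX)\,DX^{-1}=-\Gamma(dq,\cdot)+a_S .
\end{equation}
On crossing a facet $F$ from $S$ to $S'$, the vector $U$ is multiplied by
$G_F=DX_{S'}\,L\,DX_S^{-1}$. This matrix is close to $I$ and fixes the
tangent plane of $X(F)$. By \eqn{metric} it is an isometry between two
forms that both equal $g+O(h^2)$. Thus \eqn{unfold} gives
\begin{equation}
\label{eqn:jump}
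G_F=\exp J_F,\qquad J_F=O(h^2).
\end{equation}

The difference between lattice and continuum transport is therefore
described by the one-form with measure coefficients
\begin{equation}
A=\sum_S a_S\,1_S+\sum_FJ_F\,\nu_F\,\delta_F .
\end{equation}
Here $\delta_F$ is the area measure on $F$, and $\nu_F$ is the unit
conormal pointing from $S$ to $S'$. Call a polygonal path $c$
\emph{admissible} if it avoids $\Sigma$ and meets the facets in finitely
many points. Its integral $A(c)$ is the integral of the forms $a_S$, plus
$\pm J_F$ for each crossing. Whether a crossing at an endpoint is counted
will not matter, since all our bounds allow an error $O(h^2)$. A straight
segment of length $r$ contributes $O(h^2+hr)$. One step of a geodesic, or
of a translate of a geodesic, contributes $O(h^2)$.

Let $z(t)$ be the state of a regular lattice geodesic $\gamma$ with
$z(0)=z$, and put $\alpha(t)=A(\gamma|_{[0,t]})$. By \eqn{transport} and
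\eqn{jump},
\[
dq=u\,dt,\qquad du=-\Gamma_q(u,u)\,dt+d\alpha\,u ,
\]
up to $O(h^4)$ at each crossing. While the state remains bounded, $\alpha$
has total variation $O(h)$. Gronwall's inequality then gives
$z(t)=\varphi_t(z)+O(h)$, which keeps the state bounded. Linearizing about
$\varphi_s(z)=(\bar q(s),\bar u(s))$ leaves a remainder of total size
$O(h^2)$, so
\[
z(t)=\varphi_t(z)+\int_0^tD\varphi_{t-s}(\varphi_s(z))\,
\bigl(0,\,d\alpha(s)\,\bar u(s)\bigr)+O(h^2).
\]
The kernel is smooth in $s$ and $z$. Subtract this formula from the one for
a second regular geodesic $\gamma'$. Changing $z'$ to $z$ in the kernel
costs $O(h|z'-z|)$, and we integrate the remaining term by parts. With
\[
M(t)=\sup_{s\le t}|\alpha'(s)-\alpha(s)|,
\]
the result is
\begin{equation}
\label{eqn:pair}
z'(t)-z(t)=\varphi_t(z')-\varphi_t(z)+O\bigl(M(t)+h|z'-z|+h^2\bigr).
\end{equation}

The quantity $M$ is controlled by the hinges near the geodesics. Let $c$
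and $c'$ be regular geodesics, or admissible translates of such, on a common
bounded time interval. Suppose that $|c'-c|\le r_k$ during step $k$. Call
that step \emph{close} if $c$ comes within $r_k$ of $\Sigma$ during it, and
let $N$ be the number of close steps.

A close step contributes $O(h^2)$ to $A(c')-A(c)$. In any other step we
have $r_k<h$, and the ribbon of segments joining $c(t)$ to $c'(t)$ avoids
$\Sigma$ and has area $O(hr_k)$. After an arbitrarily small adjustment of
its end segments, its boundary is an admissible loop. The lattice holonomy
of this loop is $I$, and the continuum holonomy of its image under $X$ is
$I+O(hr_k)$. The loop has length $O(h)$ and crosses $O(1)$ facets, so by
\eqn{transport} and \eqn{jump} the two holonomies differ by
$A(\mbox{loop})+O(h^3)$. Thus $A(\mbox{loop})=O(hr_k+h^3)$. When the loops
are added, all but $O(1+N)$ of their end segments cancel, and each of the
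others contributes $O(h^2)$. We conclude that
\begin{equation}
\label{eqn:ribbon}
|A(c')-A(c)|\lesssim h^2(1+N)+h\sum_kr_k .
\end{equation}

For regular $z\in K$ and $\delta\le\delta_0$, we define the error in the
equation of geodesic deviation to be
\begin{equation}
\label{eqn:E}
E(z,\delta)=\sup_{|z'-z|\le\delta}\ \sup_{0\le t\le T}
\bigl|z'(t)-z(t)-D\varphi_t(z)(z'-z)\bigr| ,
\end{equation}
where $z'$ runs over regular states. Thus $E\ll\delta$ means that the
relative position and velocity of \emph{every} neighbour at separation of
order $\delta$ follow the solution of \eqn{GD}. By \eqn{sep}, it is
immaterial whether relative positions are measured with $q$ or with $x$.

Since $M(T)\lesssim h$ for all pairs, \eqn{pair} and Taylor's theorem give
our first result. \emph{For every regular $z\in K$ and every
$\delta\le\delta_0$,}
\begin{equation}
\label{eqn:uniform}
\frac{E(z,\delta)}{\delta}\le C\left(\frac h\delta+\delta\right).
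\end{equation}

\section{Comparison with the Continuum: Typical Geodesics}
\label{sec:V}

To reach separations below $h$ we need cancellation in the flux of $dA$
through a thin ribbon. Call a signed measure $\sigma$ on $\Rn$
\emph{moderate} if
\begin{equation}
|\sigma|(B(y,r))\lesssim r^n+h^2r^{n-2}\qquad\mbox{for all $y$ and $r$}.
\end{equation}
Say that it has \emph{mean density} $\kappa$, where $\kappa=O(1)$, if
\begin{equation}
\label{eqn:mean}
\left|\int\psi\,d\sigma-\kappa\int\psi\,dy\right|
\lesssim h\,r^n\,{\rm Lip}\,\psi
\end{equation}
for every Lipschitz function $\psi$ supported in a ball of radius
$r\ge h$. Both properties are preserved by translations and by averages of
translations. Every positive moderate measure is dominated by a moderate
measure that has a mean density: tile $\Rn$ by cubes of side $h$, and add
on each cube the constant density that brings its mass up to $\kappa h^n$,
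for a sufficiently large constant $\kappa$.

The distribution $dA$ is a measure with three parts. Inside the simplices
its density is $da_S=O(1)$. On a hinge its density is a signed sum of the
adjacent $J_F$, and is $O(h^2)$. On a facet its density is
$\nu_F\wedge(a_{S'}-a_S-dJ_F)$. Differentiating the definition of $G_F$
along $F$ gives
\[
dG_F=\omega_{S'}G_F-G_F\,\omega_S=a_{S'}-a_S+O(h^2),
\]
and $dJ_F=dG_F+O(h^3)$, so the facet density is $O(h^2)$ as well. In
addition, $|A|(B(y,r))\lesssim hr^n$ for $r\ge h$. Using \eqn{upper} and an
integration by parts, we see that \emph{the components of $dA$ are moderate
and have mean density zero}.

This statement has a simple interpretation, which the proofs will not need.
The part of $dA$ inside the simplices is the Riemann two-form up to $O(h)$,
and the part on a hinge is, to leading order, the logarithm of its deficit
rotation. Their cancellation is Regge's identification of curvature with
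deficit rotation, weighted by hinge area, per unit volume. For $n=2$ it is
the relation obtained in \cite{cgkm}.

We shall show that a typical geodesic sees the mean density of any moderate
measure. The first task is to rule out strong focusing of the geodesics
that leave a given point. We do so by a maximal function argument, in the
spirit of the estimates of Crippa and De Lellis for rough flows \cite{cdl}.

Fix a ball $\mathcal V$ of velocities, an interior point $x$ of a simplex,
and a time $\tau\le\tau_0$ that is a positive multiple of $h$. Here
$\tau_0$ is a small constant. Write $\gamma_v$ for the geodesic from $x$
with velocity $v\in\mathcal V$. Consider the scales
$\theta=\theta_0,2\theta_0,4\theta_0,\ldots$, where $\theta_0$ is a large
constant times $h^2$. For regular $v$, let $N(v,\theta)$ be the number of
steps $k$, with $1\le k<\tau/h$, during which $\gamma_v$ comes within
$2\theta(k+1)h$ of $\Sigma$. Call $v$ \emph{crowded} at scale $\theta$ if
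\begin{equation}
\label{eqn:crowded}
h^2N(v,\theta)\ge\tau\theta .
\end{equation}
This is possible only for $\theta\le h$. Call $v$ \emph{good} if it is
regular and is crowded at no scale.

Suppose that $v$ is not crowded at scale $\theta$, and that
$v'\in\mathcal V$ is regular with $|v'-v|\le\theta$. As long as
$|\gamma_{v'}(t)-\gamma_v(t)|\le2\theta t$, which is true initially, the
estimate \eqn{ribbon} with $r_k=2\theta(k+1)h$ gives
$M(t)\lesssim\tau\theta+h^2$. By \eqn{pair},
$u'(t)-u(t)=v'-v+O(\tau\theta+h^2)$. Integrating and using \eqn{sep}, we
find
\begin{equation}
\label{eqn:fan}
|\gamma_{v'}(t)-\gamma_v(t)-t(v'-v)|\le Ct(\tau\theta+h^2)\le t\theta/4 .
\end{equation}
The last inequality fixes our choice of $\tau_0$ and $\theta_0$. It
improves on the assumed bound, so \eqn{fan} holds for all $t\le\tau$.

Next we bound the measure of the crowded velocities. For such a $v$, let
$\theta(v)$ be the largest scale at which it is crowded. With $b$ a large
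constant, form the cone
\[
\mathcal C_v=\{(t,y):\ h\le t\le\tau,\ |y-\gamma_v(t)|<b\,\theta(v)\,t\}.
\]
Suppose that the balls $B(v,2b\theta(v))$ and $B(v',2b\theta(v'))$ are
disjoint. Then $v$ is not crowded at the scale $\theta$ for which
$\theta/2<|v'-v|\le\theta$. By \eqn{fan},
$|\gamma_{v'}(t)-\gamma_v(t)|\ge t|v'-v|/2$, so the cones $\mathcal C_v$
and $\mathcal C_{v'}$ are disjoint.

Weigh the cones with the measure $t^{1-n}\,dt\,dm_\Sigma(y)$. They all lie
in the region $h\le t\le\tau$, $|y-x|\le Ct$, which has weight $O(\tau^2)$
by \eqn{upper}. Now put $\theta=\theta(v)$. A step $k$ counted by
$N(v,\theta)$ contains a time $t_*$ at which $\gamma_v$ is within
$4\theta kh$ of a point $y_*\in\Sigma$. If $b$ is large enough, the cone
contains all $(t,y)$ with $t$ in that step, $|t-t_*|\le\theta kh$ and
$|y-y_*|\le\theta kh$. Since $\theta kh\le h$, \eqn{lower} shows that these
points have weight at least a constant times $h^2\theta^{n-1}$. By
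\eqn{crowded}, the weight of $\mathcal C_v$ is therefore at least a
constant times $\tau\theta(v)^n$.

It follows that $\sum\theta(v_j)^n\lesssim\tau$ for any disjoint family of
the balls $B(v_j,2b\theta(v_j))$. By Vitali's covering lemma \cite{evans},
there is such a family whose fivefold enlargements cover all crowded
velocities. Hence, \emph{for every interior point $x$,}
\begin{equation}
\label{eqn:bad}
{\rm vol}\{v\in\mathcal V:\ v\mbox{ is not good}\}\lesssim\tau .
\end{equation}

The good velocities cannot concentrate. For good $v$ we may apply \eqn{fan}
at the smallest scale $\theta\ge|v'-v|$, which gives
\[
|\gamma_{v'}(t)-\gamma_v(t)|\ge t\,[(1-C\tau)|v'-v|-Ch^2].
\]
Let $\rho\ge h^2$ and $0<t\le\tau$. The good velocities with
$\gamma_v(t)\in B(y,\rho)$ then form a set of diameter at most
$(1+C\tau)\,2\rho/t$. The isodiametric inequality \cite{evans} states that
no set has more volume than a ball of the same diameter. Therefore
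\begin{equation}
\label{eqn:density}
{\rm vol}\{v\mbox{ good}:\ \gamma_v(t)\in B(y,\rho)\}
\le(1+C\tau)\,t^{-n}\,{\rm vol}\,B(0,\rho).
\end{equation}

We can now carry out a second moment calculation, of the kind used for
straight tubes by C\'ordoba \cite{cordoba}. Assume in addition that
\begin{equation}
\label{eqn:range}
h^2\le\rho\le h,\qquad h^2/\rho\le\tau^3 ,
\end{equation}
so that $h\le\tau^3$. For a measure $\sigma$, write
$\sigma^\rho(y)=\sigma(B(y,\rho))/{\rm vol}\,B(0,\rho)$. Let $m$ be
positive and moderate with mean density $1$. Let $\mathcal G$ be the set of
states $(x,v)$ for which $v$ is good at $x$, and define
\[
W(p)=\frac1\tau\int_0^\tau m^\rho(\gamma_p(s))\,ds,\qquad
\widetilde W(p)=\frac1\tau\int_0^\tau m^\rho(\gamma_p(s))\,
1_{\mathcal G}(\Phi_sp)\,ds .
\]
Given a bounded set $Q$ of states, choose a compactly supported Lipschitz
function $\chi$ with $0\le\chi\le1$ and $\chi=1$ on $Q$. Take $\mathcal V$
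large enough to contain the velocities of all states within unit distance
of its support.

By \eqn{short}, $\chi(\Phi_{-s}p)=\chi(p)+O(\tau)$ for $0\le s\le\tau$.
Also $|\det g_S|=|\det g(x)|+O(h)$. The invariance of $\mu$, together with
\eqn{mean} and \eqn{bad}, gives
\begin{equation}
\label{eqn:first}
\int\chi W\,d\mu=\int\chi\,d\mu+O(\tau),\qquad
0\le\int\chi(W-\widetilde W)\,d\mu\lesssim\tau .
\end{equation}
For the second moment we keep the factor $1_{\mathcal G}$ only at the
earlier of the two times, and use the invariance of $\mu$ again:
\begin{equation}
\label{eqn:second}
\fl\int\chi\widetilde W^2d\mu\le\frac2{\tau^2}\int_0^\tau\! ds
\int_0^{\tau-s}\! dt\int m^\rho(x)\,Y(x,s,t)\,|\det g_S|\,dx ,
\end{equation}
where
\[
Y(x,s,t)=\int_{v\ {\rm good}}\chi(\Phi_{-s}(x,v))\,m^\rho(\gamma_v(t))\,dv .
\]
This vanishes for $x$ outside a fixed bounded set.

Suppose first that $t\ge\tau^2$. If $\gamma_v(t)\in B(y,\rho)$, then
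$v=(y-x)/t+O(\tau)$ by \eqn{short}, because $\rho/t\le\tau$. Let
$\chi^+(p)$ be the supremum of $\chi$ within distance $C\tau$ of $p$. This
function is Lipschitz, has bounded support and equals $\chi+O(\tau)$. Write
$m^\rho$ as an integral over $dm(y)$, and apply \eqn{density} and then
\eqn{mean}. Since $h/t\le\tau$, we obtain
\[
\fl Y\le(1+C\tau)\,t^{-n}\int\chi^+\!\left(x,\frac{y-x}t\right)dm(y)
\le\int\chi(x,v)\,dv+C\tau .
\]

For $\rho\le t\le\tau^2$, the bound \eqn{density} gives
$Y\lesssim t^{-n}m(B(x,Ct))\lesssim1+h^2/t^2$. For $t\le\rho$ we have
$Y\lesssim\sup m^\rho\lesssim h^2/\rho^2$. The times $t\le\tau^2$ therefore
contribute $O\bigl((\tau^2+h^2/\rho)/\tau\bigr)=O(\tau)$ to \eqn{second}.

Applying \eqn{mean} to the remaining integral over $x$, we arrive at
$\int\chi\widetilde W^2d\mu\le\int\chi\,d\mu+C\tau$. With \eqn{first} this
implies $\int\chi(\widetilde W-1)^2d\mu\lesssim\tau$, and hence
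$\int\chi|W-1|\,d\mu\lesssim\tau^{1/2}$.

A signed moderate measure $\sigma$ can be written as $(\sigma+m_1)-m_1$,
where $m_1\ge|\sigma|$ is moderate with a large constant mean density. We
apply the last estimate to both terms, after normalization. \emph{If
$\sigma$ is moderate with mean density $\kappa$, and \eqn{range} holds,
then}
\begin{equation}
\label{eqn:average}
\int_Q\left|\int_0^\tau\sigma^\rho(\gamma_p(t))\,dt-\kappa\tau\right|d\mu(p)
\lesssim\tau^{3/2}.
\end{equation}

\section{The transition to separations below the lattice spacing}
\label{sec:VI}

Let $h^2\le\delta\le\delta_0$. By \eqn{pair} there is a constant $C_1\ge1$
such that
\begin{equation}
\label{eqn:apriori}
|z'(t)-z(t)|\le C_1(\delta+M(t))\qquad\mbox{whenever }|z'-z|\le\delta .
\end{equation}
Put
\[
\Delta=8C_1\delta,\qquad\eta=(h^2/\Delta)^{1/(6n+7)},\qquad\rho=\eta\Delta .
\]
Our aim is to bound the integral of $\min(1,E/\delta)$ over $K$ by
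$C(\eta+\delta)$. We may assume that $\eta$ and $\delta$ are small. We may
also assume that $\rho\le h$, since otherwise $h/\delta\lesssim\eta$ and
\eqn{uniform} is enough. Then $h\le h^2/\rho=\eta^{6n+6}$. Let $\tau$ be
the least multiple of $h$ that is at least $\eta^{2n+2}$. Thus
$\tau\le2\eta^{2n+2}$, and \eqn{range} holds.

Cover $[0,T]$ by $O(1/\tau)$ windows $I=[j\tau,(j+1)\tau]$, and let
$\gamma$ be the lattice geodesic with initial state $z\in K$. The symbol
$\cR$ will stand for any non-negative function of $z$ with
\[
\int_K\cR\,dz\lesssim\tau^{3/2}.
\]
It may depend on a window and on a fixed translation vector $y$, but never
on the neighbouring geodesic.

By the invariance of $\mu$, \eqn{average} applies on each window, and to
each translate of a measure. If $\sigma$ is moderate with mean density
zero, $m$ is positive and moderate, and $\rho\le r\le h$, we thus have
\begin{equation}
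\label{eqn:window}
\fl\left|\int_I\sigma^\rho(\gamma(t)+y)\,dt\right|\le\cR,\qquad
\int_Im^r(\gamma(t)+y)\,dt\lesssim\tau+\cR .
\end{equation}
For the second bound we have dominated $m$ by a measure with a mean
density.

Let $N_r(\gamma+y)$ be the number of steps of $I$ during which $\gamma+y$
comes within $r$ of $\Sigma$. If $r\le h/3$, then by \eqn{lower} each such
step contains a time interval of length comparable to $r$ on which
$m_\Sigma^{3r}(\gamma+y)\gtrsim h^2/r^2$. Hence \eqn{window} gives
\begin{equation}
\label{eqn:count}
h^2N_r(\gamma+y)\lesssim r(\tau+\cR)\qquad\mbox{for each fixed }r\ge\rho .
\end{equation}
For $r>h/3$ this is immediate, because $I$ has only $\tau/h$ steps.

We also need a smoothed version of $A$. Let $k_\rho$ be the convolution of
a smooth, even probability density supported in $B(0,\rho)$ with the
uniform probability density on that ball, and put $\bar A=A*k_\rho$. Almost
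every translate of a polygonal path $c$ is admissible, and
\begin{equation}
\label{eqn:smooth}
\bar A(c)=\int A(c+w)\,k_\rho(w)\,dw .
\end{equation}
For the facet terms this follows from the change of variables
$(t,y)\mapsto w=y-c(t)$, $y\in F$, whose Jacobian is $|\nu_F(\dot c)|$. By
Section \ref{sec:V}, each component of $d\bar A$ has the form
$\sigma^\rho$, with $\sigma$ moderate and of mean density zero.

Choose a set $\mathcal Y\subset B(0,\Delta)$ of $O(\eta^{-n})$ vectors,
containing $0$, that comes within $\rho$ of every point of that ball. Let
$\gamma'$ be any regular geodesic with $|z'(t)-z(t)|\le\Delta/2$ throughout
a window $I$. By \eqn{sep}, $|\gamma'-\gamma|\le\Delta$ on $I$, and
$\gamma'-\gamma$ varies there by $O(\tau\Delta)$, which is less than
$\rho$. So there is a $y\in\mathcal Y$ with
$|\gamma'-\gamma-y|\le2\rho$ on $I$. Restricting all paths to $I$, write
\[
\fl A(\gamma')-A(\gamma)=[A(\gamma')-\bar A(\gamma+y)]
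+[\bar A(\gamma+y)-\bar A(\gamma)]+[\bar A(\gamma)-A(\gamma)] .
\]

For the first bracket use \eqn{smooth}, and apply \eqn{ribbon} with
$c=\gamma+y+w$, $c'=\gamma'$ and $r_k=4\rho$. Since $|w|\le2\rho$, there
are at most $N_{6\rho}(\gamma+y)$ close steps. By \eqn{count} the bracket
is $O(h^2+\rho\tau+\rho\cR)$. The third bracket obeys the same bound.

By Stokes' theorem the second bracket equals
\[
\int_0^1ds\int_I d\bar A_{\gamma(t)+sy}\bigl(y,\dot\gamma(t)\bigr)\,dt
+O(h^2+h\Delta),
\]
where the error comes from the two end segments. On $I$ the velocity
$\dot\gamma$ is constant up to $O(\tau)$. By \eqn{window}, its constant
part contributes $O(\Delta\cR)$ and the rest contributes
$O(\Delta\tau(\tau+\cR))$.

The quantities $h^2$, $h\Delta$ and $\Delta\tau^2$ are all $O(\rho\tau)$.
So on a complete window
\[
|A(\gamma')-A(\gamma)|\lesssim\rho\tau+\Delta\cR .
\]
On an initial part of a window we use \eqn{ribbon} and \eqn{count} with
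$r_k=r=\Delta$ instead, which gives the bound $O(\Delta\tau+\Delta\cR)$.

Let $Z(z)$ be the sum of all the functions $\cR$ that have occurred, over
all windows and all $y\in\mathcal Y$. Then
\begin{equation}
\label{eqn:Z}
\int_KZ\,dz\lesssim\tau^{-1}\eta^{-n}\tau^{3/2}\lesssim\eta .
\end{equation}
Adding the windows, we find that
\begin{equation}
\label{eqn:M}
M(t)\le C_2\Delta\,(\eta+Z(z))
\end{equation}
for every regular neighbour, for as long as $|z'(t)-z(t)|\le\Delta/2$.

Suppose that $C_2\Delta(\eta+Z(z))\le\delta$ and $|z'-z|\le\delta$. While
the separation of the states is at most $\Delta/2$, the estimates
\eqn{apriori} and \eqn{M} show that it is in fact at most $\Delta/4$. Its
jumps are $O(h^2)$, which is much less than $\Delta$. It therefore never
reaches $\Delta/2$, and \eqn{M} holds up to time $T$. By \eqn{pair},
$E(z,\delta)/\delta\lesssim\eta+Z(z)+\delta$. For all other $z$ we have
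$1\lesssim\eta+Z(z)$. Integrating with the help of \eqn{Z}, we obtain the
main result.

\medskip\noindent
\emph{For every lattice satisfying (L1) and (L2), in any dimension $n\ge2$
and any signature, and for $h^2\le\delta\le\delta_0$,}
\begin{equation}
\label{eqn:main}
\int_K\min\left\{1,\frac{E(z,\delta)}\delta\right\}dz
\le C\left[\left(\frac{h^2}\delta\right)^{1/(6n+7)}+\delta\right].
\end{equation}
\medskip

The right-hand side can be summed over dyadic values of $\delta$, and $E$
is non-decreasing in $\delta$. So one exceptional set serves for all
separations. Given $\varepsilon>0$, there is a $\Lambda$, independent of
$h$, such that outside a subset of $K$ of measure $\varepsilon$ we have
$E(z,\delta)\le\varepsilon\delta$ for all $\delta$ with
$\Lambda h^2\le\delta\le1/\Lambda$.

It remains to show that the thresholds cannot be lowered. From now on
$\tau\le T$ is a time independent of $h$. Suppose that $\gamma$ stays
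further than $C_3\delta$ from $\Sigma$ during $[0,\tau]$, where $C_3$ is a
large constant. Let $\gamma'$ start at the same point, with $u'-u=w$ and
$|w|\le\delta$. By \eqn{transport}, \eqn{jump} and Gronwall's inequality,
$P^h_t=P_t+O(h)$. Equation \eqn{flat} applies while
$|\gamma'-\gamma|\le C_3\delta$, and for large $C_3$ it shows that this
bound persists. Hence
\[
q'(t)-q(t)=tP_tw+O(h\delta),\qquad0\le t\le\tau .
\]
The tidal term in \eqn{taylor} is missing. Since almost every $w$ gives a
regular geodesic,
\begin{equation}
\label{eqn:fail}
E(z,\delta)\ge\delta\left(\frac{\tau^3}6\,\|R_z\|-C\tau^4-Ch\right).
\end{equation}

By \eqn{rare}, this applies outside a set of states of measure
$O(\tau\delta/h^2)$. Suppose that $K$ has positive measure, that
$R_z\ne0$ on $K$, and that $\delta\le\lambda h^2$ for a fixed $\lambda$,
however large. Choosing $\tau$ small in terms of $\lambda$, we find a $c>0$
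such that $E(z,\delta)\ge c\delta$ on at least half of $K$, for all small
$h$. Together with \eqn{main} this gives an exact criterion.

\medskip\noindent
\emph{Let $K$ have positive measure, and let the tidal operator be non-zero
on $K$. For any sequence of lattices satisfying (L1) and (L2) with
$h\to0$, and any separations $\delta\to0$,}
\begin{equation}
\label{eqn:criterion}
\frac{E(\cdot\,,\delta)}\delta\to0\ \mbox{ in measure on }K
\quad\Longleftrightarrow\quad\frac\delta{h^2}\to\infty .
\end{equation}
\medskip

Finally, exceptional geodesics do occur. Take $g=\pm ds^2+f(s)^2dy^2$ with
$f>0$ and $f''(0)\ne0$. Use a square grid of side $l=h/\sqrt2$, with one
diagonal in each cell, and write $f_j=f(jl)$. Assign the squared lengths
$f_j^2l^2$ to the edges at $s=jl$. Between $s=jl$ and $s=(j+1)l$, assign
$\pm l^2$ to the edges in the $s$ direction and $\pm l^2+f_jf_{j+1}l^2$ to
the diagonals. Then (L1) and (L2) hold, and each cell unfolds to an
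isosceles trapezoid. The symmetry axes of a column of trapezoids join to
form a lattice geodesic that stays at least $l/3$ away from every vertex.
Start it near $s=0$ with unit speed. By \eqn{fail}, there are constants
$c,c'>0$ such that $E(z,\delta)\ge c\delta$ for all $\delta\le c'h$. So the
term $h/\delta$ in \eqn{uniform} cannot be improved.

\section{Conclusion}
\label{sec:VII}

Geodesic deviation on a Regge lattice has three regimes. At small
separations $\delta\gg h$, every regular geodesic obeys the continuum
equation. For $h^2\ll\delta\lesssim h$ the equation holds for all but a
vanishing fraction of geodesics, although it can fail along corridors free
of hinges. For $\delta=O(h^2)$ it fails on every lattice of the class
considered, wherever tidal forces are present. This proves the averaging
assumed in \cite{cgkm}, in all dimensions, and determines the range of
separations in which it is valid.

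We do not claim that the exponent $1/(6n+7)$ in \eqn{main} is optimal. The
null geodesics form a set of measure zero, so they are covered by
\eqn{uniform} but not by \eqn{main}. We have also assumed (L2) rather than
deriving it from the Regge equations. For any solution of those equations
that has this accuracy, the tidal forces on typical test particles are
reproduced on scales far below the size of a simplex.

\end{document}
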